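\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonclassical Enriques surfaces in $\PP^2\times\PP^2$]
{Nonclassical Enriques surfaces in $\PP^2\times\PP^2$:
a short proof of the theorem of Ran and Rathmann}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J60, 14G17}

\begin{abstract}
Ran and Rathmann proved that in characteristic $2$ the nonclassical Enriques
surfaces of bidegree $(4,4)$ in $\PP^2\times\PP^2$ are the smooth zero sets of a
certain rank-$2$ bundle, that the general one is ordinary, and that the
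supersingular ones form a divisor. We give a short proof. We write down a cocycle
generating $H^1(\cO_S)$ and square it; this shows that the Hasse invariant of a
zero set $S$ is one coefficient of the section. The bundle is recovered from the
surface by a single spectral sequence with three nonzero terms. The hypothesis on
the bidegree turns out to be unnecessary.
\end{abstract}

\maketitle

By Serre's construction, a smooth surface in $\PP^2\times\PP^2$ with trivial
canonical bundle is the zero set of a section of a rank-$2$ bundle. In
characteristic $2$ this applies to the nonclassical Enriques surfaces of Bombieri
and Mumford \cite{BM}. For these $H^1(\cO_S)$ is a line, and $S$ is called
\emph{ordinary} or \emph{supersingular} according as Frobenius is bijective or zero
on it.

In \cite{RR1}, Ran and Rathmann attached a rank-$2$ bundle $E$ to each smooth
divisor of bidegree $(1,1)$. In \cite{RR2} they showed that these are the bundles
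belonging to nonclassical Enriques surfaces. The purpose of this paper is to give a
simpler proof of their theorem. With $E$ twisted so that $\det E=\cO(3,3)$, the
statements are the following.
\begin{enumerate}
\item (See \S\S\ref{sec:sections}--\ref{sec:frob}.) The general section of $E$
vanishes on a smooth nonclassical Enriques surface of bidegree $(4,4)$. There is a
hyperplane $V_0$ in the $19$-dimensional space $H^0(E)$ such that a smooth zero set
is supersingular if the section lies in $V_0$, and ordinary otherwise. The general
section in $V_0$ also has a smooth zero set, and the supersingular divisor is
reduced and nonsingular.
\item (See \S\ref{sec:red}.) One section vanishes on the normal-crossing union of a
plane and an elliptic ruled surface, meeting in a supersingular elliptic curve.
\item (See \S\ref{sec:converse}.) Every smooth nonclassical Enriques surface in
$\PP^2\times\PP^2$ is a zero set of one of the bundles $E$.
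\end{enumerate}
In \cite{RR2}, statement (3) is proved for bilinearly normal surfaces, that is, for
bidegree $(4,4)$. The application to deformation spaces in \cite[\S5]{RR2} is not
discussed here.

The main simplification concerns supersingularity. In \cite[\S3]{RR2} the action of
Frobenius is carried from $S$ to a curve on $S$ and from there to a plane cubic.
This uses the classification of half-fibres, the contraction of $(-2)$-curves, a
Stein factorization and an inspection of the degenerate cubics. Here these steps are
replaced by the identity \eqref{eq:key}, which holds equally for singular zero sets
and in families. For (3), the argument of \cite[\S6]{RR2} computes direct images by
two Beilinson spectral sequences on $\PP^2$ and feeds them into a third, relative
one. The resulting monad is identified with $E$ in \cite{RR1} through a study of
jumping lines. We keep the outline (self-intersection formula, Serre's construction,
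monad), but apply Beilinson's theorem once, on the product, and identify the monad by
an explicit map.

The monad \eqref{eq:monad} and the splitting \eqref{eq:split} come from \cite{RR1},
whose appendix also parametrizes the sections by computer. The division of the
smoothness proof into two cases comes from \cite{RR2}. We prove everything that we
use from these two papers. Computing Frobenius on a \v Cech class is the classical
method for plane cubics \cite[IV.4.21]{H}. Eisenbud, Popescu and Walter
\cite[\S9]{EPW} applied it to nonclassical Enriques surfaces in $\PP^5$ by lifting
Frobenius to a resolution; we work on the surface itself. Smoothness of the
supersingular locus in the moduli stack of surfaces with an ample Cossec--Verra
polarization is due to Liedtke \cite{Li}.

\section*{Preliminaries}

\subsection{Notation}
The ground field $k$ is algebraically closed of characteristic $2$. Let
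$P=\PP^2\times\PP^2$, with coordinates $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$,
hyperplane classes $L$ and $h$, and quotient bundles $Q_L=\cO^3/x$ and $Q_h=\cO^3/y$.
We use dot and cross products of triples, which involve no signs. Put
\[
X=(x_0^2,x_1^2,x_2^2),\qquad Y=(y_0^2,y_1^2,y_2^2),\qquad q=x\cdot y,
\]
so that $X\cdot Y=q^2$. When $i,j,n$ occur in one formula, $\{i,j,n\}=\{0,1,2\}$.

A sheaf is \emph{acyclic} if all its cohomology, including $H^0$, vanishes. By the
K\"unneth formula, $\cO(a,b)=\cO(aL+bh)$ has no $H^1$, and it is acyclic if $a$ or $b$
lies in $\{-1,-2\}$.

\subsection{The bundle}
In suitable coordinates, a smooth divisor $\cA\in|L+h|$ has equation $q=0$. The
Frobenius pullback of $Q_h$ is $F^*Q_h=\cO^3/Y$, and by definition
\begin{equation}\label{eq:def}
E=\ker\bigl(F^*Q_h(2,1)\longrightarrow\cO_\cA(4,1),\quad f\mapsto X\cdot f\bigr).
\end{equation}
Thus a local section of $E$ is a pair $(f,g)$ with $X\cdot f=qg$, taken modulo
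multiples of $(Y,q)$. In other words, $E$ is the cohomology bundle of the monad
\begin{equation}\label{eq:monad}
\cO(2,-1)\xrightarrow{(Y,q)}\cO(2,1)^3\oplus\cO(3,0)\xrightarrow{(X,q)}\cO(4,1).
\end{equation}
(A monad is a three-term complex of bundles whose first map is a subbundle and whose
second map is onto.) The Whitney formula gives
\[
c_1(E)=3L+3h,\qquad c_2(E)=4L^2+5Lh+4h^2 .
\]
On $\cA$ the component $g$ is unconstrained, while $f$ and $Y$ are orthogonal to $X$.
So $f\times Y=g'X$ for a unique $g'$, which determines $f$ modulo $Y$. This gives
\begin{equation}\label{eq:split}
E|_\cA\cong\cO_\cA(3,0)\oplus\cO_\cA(0,3),\qquad (f,g)\mapsto(g,g').
\end{equation}

\subsection{Surfaces with trivial canonical bundle}
An Enriques surface is a smooth connected projective surface with numerically trivial
canonical class and $b_2=10$. It is nonclassical if $K_S=0$, and then $h^1(\cO_S)=1$
\cite[\S3]{BM}.

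\begin{lem}\label{lem:rr}
Let $S$ be a smooth connected projective surface with $K_S=0$ and $h^1(\cO_S)=1$. If
$D$ is a nontrivial line bundle orthogonal to an ample class, then $D^2\le-2$, and $D$
is acyclic in case of equality. Moreover $b_1=0$, $c_2=12$, and $S$ is a nonclassical
Enriques surface.
\end{lem}

\begin{proof}
We have $\chi(\cO_S)=1$. Neither $D$ nor $-D$ has a section, so Riemann--Roch reads
$-h^1(D)=1+D^2/2$. This proves the first claim. In particular $\Pic^0(S)$ has only one
point, so $b_1=0$. Noether's formula gives $c_2=12$, whence $b_2=10$.
\end{proof}

\subsection{Results quoted}
The proof of (3) uses three standard theorems.

\emph{Vanishing} \cite[Theorem 1.5.1, Corollary 1.5.1]{CD}. A nef line bundle $D$ with
$D^2>0$ on an Enriques surface has no higher cohomology, and $h^0(D)=1+D^2/2$.

\emph{Serre's construction} \cite[Theorem 1.1]{Ar}. Let $S\subset P$ be a smooth
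surface whose normal bundle has determinant $\cO_S(3,3)$. Since
$H^2(\cO_P(-3,-3))=0$, it is the zero scheme of a section of a rank-$2$ bundle with
determinant $\cO(3,3)$.

\emph{Beilinson's spectral sequence} (\cite{Be}; see \cite{EES} for products). For a
bundle $G$ on $P$, the product of the Koszul resolutions of the two diagonals gives a
spectral sequence
\[
\mathsf E_1^{-r,i}=\bigoplus_{a+b=r}H^i(G(-a,-b))\otimes
\bigl(\Omega^a(a)\boxtimes\Omega^b(b)\bigr)\qquad(0\le a,b\le2),
\]
converging to $G$ in total degree $0$ and to zero in all other degrees.

\section{Equations of zero sets}\label{sec:sections}

\subsection{The sections}
Let $e_0,e_1,e_2$ be the standard basis of $k^3$. The following pairs satisfy
$X\cdot f=qg$:
\begin{gather*}
u_n=(qe_n,\ x_n^2)\in H^0(E(-1,0)),\qquad v_n=(X\times e_n,\ 0)\in H^0(E(0,-1)),\\
w=\bigl((y_0x_1x_2,\ x_0y_1x_2,\ x_0x_1y_2),\ x_0x_1x_2\bigr)\in H^0(E).
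\end{gather*}

\begin{prop}\label{prop:sections}
These seven sections generate $\bigoplus_{a,b}H^0(E(a,b))$ over $R=k[x,y]$. Every
$s=(f,g)\in H^0(E)$ is uniquely of the form
\begin{equation}\label{eq:s}
f_n=q\ell_n+x_i^2m_j+x_j^2m_i+\lambda x_ix_jy_n,\qquad
g=X\cdot\ell+\lambda x_0x_1x_2,
\end{equation}
with linear forms $\ell_n(x)$ and $m_n(y)$ and a constant $\lambda$. In particular
$h^0(E)=19$.
\end{prop}

\begin{proof}
Line bundles on $P$ have no $H^1$, so the module consists of the pairs
$(f,g)\in R^3\oplus R$ with $X\cdot f=qg$, modulo $R(Y,q)$. The ring
$R/(x_0^2,x_1^2,x_2^2)$ is the exterior algebra on the $x_n$ over $k[y]$.
Multiplication by $q$ makes it the Koszul complex of $y_0,y_1,y_2$, which is exact
below the top degree. Hence $g\in(x_0^2,x_1^2,x_2^2,q,x_0x_1x_2)$. After subtracting
multiples of the $u_n$, $(Y,q)$ and $w$, we have $g=0$. Then $f$ is a syzygy of the
regular sequence $X$, so $(f,0)$ is a combination of the $v_n$.

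In bidegree $(0,0)$ we get $s=\sum\ell_nu_n+\sum m_nv_n+\lambda w$, which is
\eqref{eq:s}. Here $s$ determines $(f,g)$ because $H^0(\cO(2,-1))=0$. The cubic $g$
determines $\ell$ and $\lambda$, and then $X\times m$ determines $m$.
\end{proof}

Let $V_0\subset H^0(E)$ be the hyperplane $\lambda=0$. Modulo $q$ we have
$(X\times m)\times Y=(Y\cdot m)X$, and the coefficient of $\lambda$ in $(f\times Y)_n$
is $x_ny_iy_j(x_iy_i+x_jy_j)=x_n^2y_0y_1y_2$. So under \eqref{eq:split},
\begin{equation}\label{eq:cubics}
s|_\cA=(g,g')=(X\cdot\ell+\lambda x_0x_1x_2,\ \ Y\cdot m+\lambda y_0y_1y_2).
\end{equation}

\subsection{Smoothness}

\begin{thm}\label{thm:smooth}
The zero scheme of a general section in $V_0$ is a smooth surface. The same holds for
a general section in $H^0(E)$.
\end{thm}

\begin{proof}
Call $s$ degenerate at $p$ if $s(p)=0$ and $ds_p$ has rank less than $2$. We count the
conditions that this imposes on $s\in V_0$.

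\emph{Case 1: $p\notin\cA$.} Here $E_p=k^3/Y$. It is spanned by the $u_n$. It is also
spanned by the $v_n$, since they span $X^\perp$ and $X\cdot Y\ne0$. If $\ell$ and $m$
vanish at $p$, then $ds_p=\sum d\ell_n\otimes u_n+\sum dm_n\otimes v_n$, and this is an
arbitrary $2\times4$ matrix. Thus $V_0$ realizes every $1$-jet at $p$, and degeneracy
has codimension $2+3>\dim P$.

\emph{Case 2: $p\in\cA$.} If $s$ is degenerate at $p$, so is $s|_\cA$. By
\eqref{eq:cubics}, $g$ and $g'$ have arbitrary and independent $1$-jets on the two
planes. Both components of $dq=d_xq+d_yq$ are nonzero. So $dg$ and $dg'$ are dependent
modulo $dq$ only if $dg=0$, or $dg'=0$, or $(dg,dg')\in k\,d_xq\times k\,d_yq$. Each
alternative imposes two conditions, so degeneracy has codimension at least
$2+2>\dim\cA$.

Hence a general $s\in V_0$ is nowhere degenerate, and this is an open condition on
$H^0(E)$. The zero set is nonempty because $c_2(E)\ne0$.
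\end{proof}

\section{Enriques zero sets}\label{sec:enriques}

If the zero scheme $S$ of $s\in H^0(E)$ has dimension $2$, we have the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\cO\xrightarrow{s}E\to\cI_S(3,3)\to0.
\end{equation}

\begin{thm}\label{thm:enriques}
Suppose that $\dim S=2$.
\begin{enumerate}
\item[(a)] $\omega_S\cong\cO_S$ and $h^0(\cO_S)=h^1(\cO_S)=1$.
\item[(b)] $H^0(\cO_S(1,0))$ is spanned by $x_0,x_1,x_2$, and no nonzero form of
bidegree $(2,1)$ vanishes on $S$.
\item[(c)] If $S$ is smooth, it is a nonclassical Enriques surface on which
$L^2=h^2=4$ and $Lh=5$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Adjunction gives $\omega_S\cong\cO_S$. After twisting \eqref{eq:monad} by
$(-3,-3)$, every summand except $\cO(0,-3)$ is acyclic. So for $i\le2$ we have
$H^i(\cI_S)=H^i(E(-3,-3))=H^i(\cO(0,-3))$. These spaces have dimensions $0,0,1$, which
gives (a).

(b) After twisting \eqref{eq:monad} by $(-2,-3)$, the only cohomology is
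\[
q\colon H^2(\cO(0,-4))\to H^2(\cO(1,-3)),\qquad
\frac1{y_n\,y_0y_1y_2}\mapsto\frac{x_n}{y_0y_1y_2}.
\]
This map is bijective, so $H^1(\cI_S(1,0))=H^1(E(-2,-3))=0$. Also
$H^0(\cI_S(2,1))=H^0(E(-1,-2))=0$, by the degrees of the generators in
Proposition~\ref{prop:sections}.

(c) This follows from (a), Lemma~\ref{lem:rr} and $[S]=c_2(E)$.
\end{proof}

\begin{rem}
Let $S$ be smooth. Then $L$ and $h$ are base-point free of degree $4$, hence are
Cossec--Verra polarizations \cite[Theorem 4.4.1]{CD}. The nine bilinear monomials are
independent on $S$ by (b), while $h^0(\cO_S(1,1))=10$ by the vanishing theorem. So the
Segre model of $S$ is a linear projection from $\PP^9$.
\end{rem}

\section{Computing Frobenius}\label{sec:frob}

Let $s$ be as in \eqref{eq:s}, with zero scheme $S$ of dimension $2$. On $S$ the pair
$(f,g)$ lies in the line subbundle spanned by $(Y,q)$. So there is a section
$t\in H^0(\cO_S(2,-1))$ with
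\begin{equation}\label{eq:t}
ty_n^2=f_n,\qquad tq=g.
\end{equation}
Put $g_n=\partial g/\partial x_n$, so that $\sum x_ng_n=3g=g$, and set
\[
a_n=ty_n+g_n\in H^0(\cO_S(2,0)).
\]
The second equation in \eqref{eq:t} says that $\sum x_na_n=0$. Therefore
\[
c_{ij}=\frac{a_n}{x_ix_j}
\]
is a \v Cech cocycle for the cover of $S$ by the sets $U_i=\{x_i\ne0\}$. Let
$c\in H^1(\cO_S)$ be its class. (\v Cech $H^1$ injects into $H^1$ for any open cover.)

\begin{prop}\label{prop:hasse}
The class $c$ generates $H^1(\cO_S)$, and $F^*c=\lambda c$.
\end{prop}

\begin{proof}
Suppose $c_{ij}=b_i+b_j$ with $b_i\in\cO_S(U_i)$. Then $x_ib_i$ extends to a section
$r_i$ of $\cO_S(1,0)$, given on $U_j$ by $x_ib_j+a_n/x_j$, and $a_n=x_ir_j+x_jr_i$. By
Theorem~\ref{thm:enriques}(b) the $r_i$ are linear forms in $x$. So $ty_n=\rho_n$ on
$S$ for some quadratic forms $\rho_n(x)$. The forms $y_i\rho_j+y_j\rho_i$ and
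$f_n+y_n\rho_n$ have bidegree $(2,1)$ and vanish on $S$, so they are zero. This gives
$\rho=0$, then $f=0$, and so $s=0$, a contradiction. Thus $c\ne0$.

By the first equation in \eqref{eq:t}, $a_n^2=tf_n+g_n^2$. Substituting \eqref{eq:s}
and $tq=g$ yields
\[
a_n^2+\lambda x_ix_ja_n=t(x_i^2m_j+x_j^2m_i)+d_n,\qquad
d_n=g\ell_n+g_n^2+\lambda x_ix_jg_n .
\]
After division by $x_i^2x_j^2$ this becomes
\begin{equation}\label{eq:key}
c_{ij}^2+\lambda c_{ij}
=\Bigl(\frac{tm_i}{x_i^2}+\frac{tm_j}{x_j^2}\Bigr)+\frac{d_n}{x_i^2x_j^2}.
\end{equation}
The bracket is a coboundary. The $d_n$ are quartics in $x$ alone, and
\[
\sum x_n^2d_n=g\,(X\cdot\ell+g+\lambda x_0x_1x_2)=0.
\]
So the last term of \eqref{eq:key} is the pullback of a cocycle on $\PP^2$. It too is a
coboundary, since $H^1(\cO_{\PP^2})=0$.
\end{proof}

\begin{thm}\label{thm:ss}
Let the zero scheme $S$ of $s\in H^0(E)$ be a smooth surface. Then $S$ is ordinary if
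$\lambda\ne0$, and each of the following is equivalent to $\lambda=0$.
\begin{enumerate}
\item[(i)] $S$ is supersingular.
\item[(ii)] $s\in H^0(\cO(L))\cdot H^0(E(-L))+H^0(\cO(h))\cdot H^0(E(-h))$.
\item[(iii)] The two plane cubics $g=0$ and $g'=0$ given by $s|_\cA$ are supersingular,
that is, Frobenius is zero on their $H^1(\cO)$.
\item[(iv)] The bigraded ideal of $S$ is not generated in bidegrees $(2,3)$ and $(3,2)$.
\end{enumerate}
In all cases the ideal is generated by three forms of each of these two bidegrees and
at most one form of bidegree $(3,3)$.
\end{thm}

\begin{proof}
The first claim and (i) follow from Proposition~\ref{prop:hasse}, and (ii) follows from
Proposition~\ref{prop:sections}.

By Theorem~\ref{thm:enriques}(b), $S\cap\cA=\{q=g=g'=0\}$ is a curve, so $g,g'\ne0$. A
plane cubic is supersingular exactly when the product of the three variables has
coefficient zero in its equation; the computation in \cite[IV.4.21]{H} does not use
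smoothness. So (iii) follows from \eqref{eq:cubics}.

By \eqref{eq:koszul}, the ideal of $S$ is the module of Proposition~\ref{prop:sections}
modulo $Rs$, with degrees shifted by $(3,3)$. So it is generated by the images of the
$u_n$, the $v_n$ and $w$. The last is redundant exactly when $V_0+ks=H^0(E)$, that is,
when $\lambda\ne0$.
\end{proof}

Let $B\subset H^0(E)$ be the open set of sections vanishing on a smooth surface, and
let $\pi\colon\mathcal S\to B$ be the family of zero sets. By Grauert's theorem,
$\mathcal H=R^1\pi_*\cO_{\mathcal S}$ is a line bundle with fibres $H^1(\cO_S)$. The
\emph{supersingular divisor} is the zero scheme of the Frobenius map
$F^*\mathcal H\to\mathcal H$.

\begin{cor}
The supersingular divisor equals $B\cap V_0$ as a scheme. It is nonempty, reduced and
nonsingular, and the general zero set is ordinary.
\end{cor}

\begin{proof}
The construction of $c$ and the proof that $F^*c=\lambda c$ remain valid when $\lambda$
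and the coefficients of $\ell,m$ are indeterminates. So $c$ is a nowhere vanishing
section of $\mathcal H$, and in this frame the Frobenius map is the function $\lambda$.
By Theorem~\ref{thm:smooth}, $B\cap V_0\ne\emptyset$.
\end{proof}

\section{A reducible zero set}\label{sec:red}

\begin{prop}
The section $s=\sum x_nu_n$ vanishes on a normal-crossing surface $S_1\cup_WS_2$, where
$S_1\cong\PP^2$, $S_2$ is an elliptic ruled surface, and $W$ is a supersingular
elliptic curve.
\end{prop}

\begin{proof}
In terms of \eqref{eq:def}, $s=q\sigma$, where $\sigma$ is the class of $x$ in
$F^*Q_h(1,0)$. The zero scheme of $\sigma$ is the graph $S_1=\{[x]=[Y]\}$ of Frobenius.
It meets $\cA$ transversally in the Fermat cubic $W=\{\sum y_n^3=0\}$, which is smooth
and supersingular. Let $S_2=\{q=\sum x_n^3=0\}$, a $\PP^1$-bundle over a Fermat cubic.

Near a point of $\cA$, choose a frame $\epsilon_1,\epsilon_2$ of $F^*Q_h$ in which the
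map in \eqref{eq:def} is the first coordinate. Then $q\epsilon_1,\epsilon_2$ is a frame
of $E$, in which $s=(\sigma_1,q\sigma_2)$, and $\sigma_1|_\cA=\sum x_n^3$. So $s$
vanishes on $S_1\cup S_2$. The crossing is normal because $q,\sigma_1,\sigma_2$ have
independent differentials along $W$.
\end{proof}

\begin{rem}
The bisection $W$ maps to the base of $S_2$ by Frobenius. This double cover is therefore
purely inseparable, although it is described as unramified in \cite[\S4]{RR2}.
\end{rem}

\section{From a surface to its bundle}\label{sec:converse}

We first give a direct proof of the second description of $E$ found in \cite{RR1}. It is
a global form of the familiar fact that, in characteristic $2$, traceless $2\times2$
matrices modulo scalars form a Frobenius twist of the standard representation of
$\mathrm{SL}_2$.

\begin{prop}\label{prop:monad}
The bundles $E(-1,-1)$, for the various smooth $\cA\in|L+h|$, are exactly the
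cohomology bundles of monads
\[
\cO\xrightarrow{\phi}Q_L\otimes Q_h\longrightarrow\cO(1,1).
\]
\end{prop}

\begin{proof}
Global sections of $Q_L\otimes Q_h$ are $3\times3$ matrices. A matrix
$\xi\otimes\eta+\xi'\otimes\eta'$ of rank at most $2$ vanishes at $(x,y)=(\xi,\eta')$.
So $\phi$ is invertible, and we choose coordinates in which it is the identity $I$. The
pairing
\[
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\det(x,\xi,\xi')\det(y,\eta,\eta')
\]
on $Q_L\otimes Q_h$, with values in $\cO(1,1)$, is perfect. So the second map is
$\langle M,\cdot\,\rangle$ for a nonzero matrix $M$. We have
\[
\langle\xi\otimes\eta,I\rangle=(x\times\xi)\cdot(y\times\eta)
=q\,(\xi\cdot\eta)+(y\cdot\xi)(x\cdot\eta).
\]
Hence $\langle M,I\rangle=q\tr M+y\cdot Mx$, which is zero exactly when $M$ is scalar.
As $I$ vanishes nowhere, $M=I$ does give a monad. It remains to show that
$I^\perp/I\cong E(-1,-1)$.

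Let $K=Q_h^\vee=\{z\in\cO^3:y\cdot z=0\}$. A local section $\mu$ of $Q_L\otimes Q_h$ is
a map $K\to Q_L$, and it defines a quadratic form on $K$:
\[
\theta_\mu(z)=\det(x,z,\mu z).
\]
Take a local frame $z,z'$ of $K$ with $z\times z'=y$. For $\mu=\xi\otimes\eta$, the
mixed coefficient of $\theta_\mu$ in this frame is
\[
\det(x,z,\xi)(\eta\cdot z')+\det(x,z',\xi)(\eta\cdot z)
=(x\times\xi)\cdot(y\times\eta)=\langle\mu,I\rangle .
\]
By linearity it is $\langle\mu,I\rangle$ for all $\mu$. So for $\mu\in I^\perp$ we have
$\theta_\mu(z)=\sum f_nz_n^2$ for a unique $f\in F^*Q_h(1,0)$. On $\cA$ the vector $x$
lies in $K$, and $X\cdot f=\theta_\mu(x)=0$. Since $\theta_I=0$, \eqref{eq:def} gives a
map
\[
\theta\colon I^\perp/I\longrightarrow E(-1,-1).
\]
At a point outside $\cA$, the map $I\colon K\to Q_L$ is invertible. If $\theta_\mu=0$
there, then every vector of $K$ is an eigenvector of $I^{-1}\mu$, so $\mu$ is a multiple
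of $I$. Thus $\det\theta\ne0$. Both bundles have rank $2$ and determinant $\cO(1,1)$, so
$\det\theta$ is a nonzero constant.
\end{proof}

From now on $S\subset P$ is an arbitrary smooth nonclassical Enriques surface, $N$ is
its normal bundle, and $H=L+h$.

\begin{lem}\label{lem:degrees}
Both projections of $S$ are surjective, and $L^2=h^2=4$, $Lh=5$ on $S$. No nonzero
bilinear form vanishes on $S$.
\end{lem}

\begin{proof}
Surjectivity is clear if the bidegree $(4,4)$ is assumed. In general, $S$ is not a
plane, so a projection that is not onto has a curve as image. Its normalization is
$\PP^1$ because $b_1(S)=0$. Then $S$ embeds in $\PP^1\times\PP^2$ as a divisor, say of
bidegree $(a,b)$. Now $H^2(\cO(-a,-b))=H^1(\cO_S)\ne0$ forces $a=0$. So $S$ is ruled,
which is absurd.

Put $\alpha=L^2$, $\beta=h^2$, $\gamma=Lh$. The $x_n$ are independent on $S$ and
$h^0(\cO_S(L))=1+\alpha/2$, so $\alpha\ge4$. Likewise $\beta\ge4$. We compute $c_2(N)$
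both as $[S]^2$ and as $c_2(T_P|_S)-c_2(S)$:
\[
c_2(N)=2\alpha\beta+\gamma^2=3\alpha+9\gamma+3\beta-12 .
\]
Equivalently, $(2\alpha-3)(2\beta-3)+2(\gamma-4)(\gamma-5)=25$. Hence $\alpha=\beta=4$
and $\gamma\in\{4,5\}$. If $\gamma=4$, then $(L-h)H=(L-h)^2=0$, so $L-h$ is trivial by
Lemma~\ref{lem:rr}. The $x_n$ and the $y_n$ are then two bases of one space of sections,
and $S$ is the graph of an automorphism of $\PP^2$. This is absurd, so $\gamma=5$.

Suppose that a nonzero bilinear form vanishes on $S$. It has rank at least $2$, because
$S$ is irreducible and surjects onto both planes. So the singular scheme of its divisor
is empty or one reduced point. Its differential is a section of $N^\vee(H)$ whose zero
scheme is the intersection of $S$ with that singular scheme. Thus
$c_2(N^\vee(H))\le1$. But
\[
c_2(N^\vee(H))=c_2(N)-3H^2+H^2=57-36=21.\qedhere
\]
\end{proof}

\begin{thm}
Every smooth nonclassical Enriques surface $S\subset P$ is the zero scheme of a section
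of the bundle $E$ attached to some smooth $\cA\in|L+h|$. This bundle is the cohomology
of a monad
\[
\cO(L+h)\to Q_L(L)\otimes Q_h(h)\to\cO(2L+2h).
\]
\end{thm}

\begin{proof}
Serre's construction gives a rank-$2$ bundle $E'$ with a section vanishing on $S$. Put
$G=E'(-3,-3)$, so that
\[
0\to\cO(-3,-3)\to G\to\cI_S\to0 .
\]
We find the cohomology of $G(a,b)$ for $|a|,|b|\le1$. By Serre duality, $H^i(G(a,b))$ is
dual to $H^{4-i}(G(-a,-b))$. Since the two factors play the same role, four cases
suffice. In the first three, $\cO(a-3,b-3)$ is acyclic, so $G(a,b)$ has the cohomology
of $\cI_S(a,b)$. We use Lemma~\ref{lem:degrees} and the vanishing theorem.
\begin{itemize}
\item $\cI_S(1,-1)$ is acyclic. Indeed $\cO_P(1,-1)$ is acyclic, and so is
$\cO_S(1,-1)$ by Lemma~\ref{lem:rr}, as $(L-h)H=0$ and $(L-h)^2=-2$.
\item $\cI_S(1,0)$ is acyclic, since $H^0(\cO_P(L))\to H^0(\cO_S(L))$ is bijective and
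there is no higher cohomology.
\item $\cI_S(1,1)$ has only $H^1=k$, since $H^0(\cO_P(H))=k^9$ injects into
$H^0(\cO_S(H))=k^{10}$ and there is no higher cohomology.
\item $H^i(G)=H^i(\cI_S)$ is $0,0,k$ for $i=0,1,2$. By duality, $G$ has only $H^2=k$.
\end{itemize}
So the only nonzero groups in this range are
\[
H^3(G(-1,-1))=k,\qquad H^2(G)=k,\qquad H^1(G(1,1))=k .
\]
The Beilinson spectral sequence of $G(1,1)$ therefore has three nonzero terms, in
positions $(-4,3)$, $(-2,2)$ and $(0,1)$. Its only differentials form a complex
\[
\cO(-1,-1)\xrightarrow{d_2}\Omega^1(1)\boxtimes\Omega^1(1)\xrightarrow{d_2}\cO .
\]
By convergence the first map is injective, the second is onto, and the middle cohomology
is $G(1,1)$. This is locally free, so the complex is a monad. Twist it by $\cO(1,1)$ and
use $\Omega^1(2)\cong Q$ on each plane. Proposition~\ref{prop:monad} then gives
$E'(-1,-1)\cong E(-1,-1)$. One more twist gives the stated monad.
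\end{proof}

\begin{thebibliography}{EPW}

\bibitem[Ar]{Ar}
E.~Arrondo, \emph{A home-made Hartshorne--Serre correspondence},
Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem[Be]{Be}
A.~A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BM]{BM}
E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III},
Invent. Math. \textbf{35} (1976), 197--232.

\bibitem[CD]{CD}
F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I},
Progress in Mathematics 76, Birkh\"auser, 1989.

\bibitem[EES]{EES}
D.~Eisenbud, D.~Erman and F.-O. Schreyer,
\emph{Tate resolutions for products of projective spaces},
Acta Math. Vietnam. \textbf{40} (2015), 5--36; arXiv:1411.5724.

\bibitem[EPW]{EPW}
D.~Eisenbud, S.~Popescu and C.~Walter,
\emph{Enriques surfaces and other non-Pfaffian subcanonical subschemes of codimension 3},
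Comm. Algebra \textbf{28} (2000), 5629--5653; arXiv:math/9906171.

\bibitem[H]{H}
R.~Hartshorne, \emph{Algebraic geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Li]{Li}
C.~Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces},
J. Reine Angew. Math. \textbf{706} (2015), 35--65; arXiv:1007.0787.

\bibitem[RR1]{RR1}
Z.~Ran and J.~Rathmann, \emph{A family of indecomposable rank-$n$ vector bundles on
$\PP^n\times\PP^n$ in positive characteristics}, arXiv:2503.24339.

\bibitem[RR2]{RR2}
Z.~Ran and J.~Rathmann, \emph{A rank-$2$ vector bundle on $\PP^2\times\PP^2$ and
projective geometry of nonclassical Enriques surfaces in characteristic 2},
arXiv:2504.16174.

\end{thebibliography}

\end{document}
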